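\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\title{Minimax Designs for Goodness-of-Fit Testing\\ in Nonparametric Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A response function $f$ is observed with Gaussian noise at $n$ points, which
are chosen, possibly at random, before any response is seen. We test
$H_0:f=f_0$ against $H_1:f-f_0\in\CF,\ \|f-f_0\|_p\ge r_n$, and optimize over
both the design and the test.

For $p=2$ the uniform design is polynomially suboptimal. Over a H\"older ball
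of smoothness $\sigma$ on $[0,1]^d$, the separation rate is $\log n/\sqrt n$
for every $\sigma$ and $d$, in place of the classical
$n^{-2\sigma/(4\sigma+d)}$. The minimax type II error probability at level
$\alpha$ is
\[
(1-\alpha)\exp\{-(1+2\sigma/d)^2\,nr_n^2/\log^2n\}+o(1).
\]
An asymptotically minimax design draws sites at random and replicates the
$i$th site a number of times roughly proportional to $(\log i)/i$.

The same theorem gives sharp asymptotics for Sobolev, tensor product Sobolev,
Sloan--Wo\'zniakowski and analytic classes, and for lack-of-fit testing of a
linear model. We also find the separation rates over H\"older balls for all
$1\le p<\infty$.
\end{abstract}

\section{Introduction}

Let $(\Delta,\lambda)$ be a probability space, for instance $[0,1]^d$ with
Lebesgue measure, and let $\|\cdot\|_p$ be the norm of $L_p(\lambda)$,
$1\le p<\infty$. The observations are
\begin{equation}\label{model}
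x_i=f(t_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where the $\xi_i$ are independent $N(0,1)$ variables. A \emph{design} is any
law of the vector $(t_1,\dots,t_n)\in\Delta^n$. This vector is observed and is
independent of the noise, so the whole experiment is planned in advance.
Subtracting the null function, we test
\begin{equation}\label{hyp}
H_0:f=0\qquad\text{against}\qquad
H_1:f\in\CF(r_n)=\{f\in\CF:\|f\|_p\ge r_n\}.
\end{equation}
We ask which design is best for this problem in the minimax sense, and what
error probabilities it achieves.

For a prescribed design the minimax theory is well developed. In the white
noise model, which corresponds to evenly spread observations, the separation
rate over a H\"older ball is $n^{-2\sigma/(4\sigma+d)}$ for $p\le2$ and
$n^{-\sigma/(2\sigma+d-d/p)}$ for $p>2$ (see \cite{I93}, \cite{IS03}).
Regression models were studied in \cite{GL}, \cite{HS}. For independent
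uniform points and $p=2$, Ingster and Sapatinas \cite{ISa} obtained rate and
sharp asymptotics over ellipsoids. Their error probabilities are of Gaussian
type, and their rates deteriorate polynomially with the effective dimension
of the class.

The choice of the design has been studied for particular tests. Wiens
\cite{W} and Biedermann and Dette \cite{BD} established maximin properties of
the uniform design for lack-of-fit tests. Those results compare design
measures through the power of a given statistic. For estimation over
H\"older balls in $L_2$, even a sequential choice of the points does not
improve on the rate of the uniform design (see \cite{CWN} and the discussion
in \cite{B}). Randomized designs are known to have minimax advantages in
model-robust prediction \cite{WW}. We know of no earlier solution of
\eqref{hyp} over all designs and all tests.

The purpose of this paper is to give such a solution. For $p=2$ the effective
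dimension $N$ of the class enters only through its logarithm: the minimax
total error probability is
\[
\exp\{-nr_n^2/\log^2N\}+o(1).
\]
Over H\"older balls, therefore, smoothness and dimension affect the constant
but not the rate. The gain requires dependence between the design points.
For $\sigma\ge d/4$, no design with independent points, and in particular no
deterministic design, improves on the classical rate.

The principle behind the optimal design is to examine many sites briefly and
a few sites at length. It goes back to Levin's work investment strategy in
complexity theory (see \cite{L}, \cite{Go}). It also appears in multilevel
Monte Carlo \cite{Gi} and in sequential searches for a sparse signal or a
biased coin \cite{C}, \cite{JHR}. Our contribution is the exact allocation
for \eqref{hyp} and a matching lower bound for every design. The lower bound
uses sparse product priors and truncated likelihood ratios, as in
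\cite{IS03}. We mix these priors over a continuum of sparsity levels and
bound negative moments of the likelihood ratio.

\section{Preliminaries and assumptions}

\subsection{Minimax testing with a choice of design}

A \emph{procedure} consists of a design and a randomized test $\psi$ based on
$(t_i,x_i)_{i\le n}$. Let $P_f$ and $E_f$ refer to the joint law of these
pairs. Set
\[
\alpha(\psi)=E_0\psi,\qquad \beta(\psi)=\sup_{f\in\CF(r_n)}E_f(1-\psi),
\]
and, for $\alpha\in(0,1)$,
\[
\beta_n(\alpha)=\inf\{\beta(\psi):\alpha(\psi)\le\alpha\},\qquad
\gamma_n=\inf\{\alpha(\psi)+\beta(\psi)\}.
\]
Both infima are taken over all procedures with at most $n$ observations. A
sequence $r_n^*$ is a \emph{separation rate} if $\gamma_n\to1$ when
$r_n/r_n^*\to0$, and $\gamma_n\to0$ when $r_n/r_n^*\to\infty$.

Limits are taken as $n\to\infty$, and $r=r_n\to0$. We write $a_n\sim b_n$ if
$a_n/b_n\to1$, and $a_n\asymp b_n$ if this ratio is bounded away from $0$ and
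$\infty$.

\subsection{Assumptions}

Let $H=H_n$ be a bounded positive sequence such that
\[
N=(H/r)^p\to\infty.
\]
A function of height $H$ on a set of measure $1/N$ has norm $r$. The first
assumption says that higher peaks can be ignored.

\medskip\noindent
\textbf{(A1)} For all $f\in\CF(r)$, \ $\int\min(|f|,H)^p\,d\lambda\ge r^p$.

\medskip
The second says that the class contains many peaks of height up to $H$.

\medskip\noindent
\textbf{(A2)} For every $\e>0$ there are functions $\phi_1,\dots,\phi_M$,
depending on $n$, with disjoint supports and
\[
M/N\to\infty,\qquad |\phi_j|\le1,\qquad \|\phi_j\|_p^p\ge(1-\e)/M,
\]
which have the following property. Uniformly over the vectors $\theta$ with
\begin{equation}\label{theta}
\max_j|\theta_j|\le H,\qquad M^{-1}\sum_j|\theta_j|^p\le2r^p,
\end{equation}
the distance from $f_\theta=\sum_j\theta_j\phi_j$ to $\CF$ in the supremum
norm is $o(\min(r,n^{-1/2}))$.

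\medskip
The upper bounds use only (A1) and the lower bounds use only (A2). They may
be applied with different sequences $H$.

\begin{remark}\label{star}
Suppose that $c\CF\subset\CF$ for $0\le c\le1$. Then (A1) holds whenever
\[
H\ge H(r):=\sup\{\|f\|_\infty:f\in\CF,\ \|f\|_p\le r\}.
\]
Indeed, for $f\in\CF(r)$ the function $\tilde f=rf/\|f\|_p$ belongs to $\CF$,
has norm $r$, and satisfies $|\tilde f|\le\min(|f|,H)$.
\end{remark}

\section{Rate optimality}

Distinguishability is governed by the quantity
\begin{equation}\label{un}
u_n=\frac{nr^2}{W_p(N)},\qquad W_p(N)=2\int_1^Nx^{-2/p}\log x\,dx.
\end{equation}
As $N\to\infty$,
\begin{equation}\label{W}
W_p(N)\asymp1\ \ (p<2),\qquad W_2(N)=\log^2N,\qquad
W_p(N)\sim\frac{2p}{p-2}N^{1-2/p}\log N\ \ (p>2).
\end{equation}

Let us define the procedure. Fix $u>0$, $\delta\in(0,1]$ and an integer
$J\ge2$. Put $I=J+\lceil uN\rceil$ and
\begin{equation}\label{vi}
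a_i=\begin{cases}1/J,&1\le i\le J,\\ i-J,&J<i\le I,\end{cases}\qquad
v_i=\Big\lceil\frac{2(1+2\delta)^2}{r^2}\Big(\frac u{a_i}\Big)^{2/p}
\log(i+J)\Big\rceil.
\end{equation}
Draw independent sites $\tau_1,\dots,\tau_I$ from $\lambda$, take $v_i$
observations at $\tau_i$, and let $\bar x_i$ be their mean. The test is
\begin{equation}\label{test}
\psi=\ind\Big\{\sqrt{v_i}\,|\bar x_i|>(1+\delta)\sqrt{2\log(i+J)}
\ \text{ for some } i\le I\Big\}.
\end{equation}

\begin{theorem}\label{T1}
Let $1\le p<\infty$.

(1) [Lower bounds] If $p\ge2$, assume (A2). If $p<2$, assume that the constant
function $r$ belongs to $\CF$. Then $u_n\to0$ implies $\gamma_n\to1$.

(2) [Upper bounds] Assume (A1). Then $u_n\to\infty$ implies $\gamma_n\to0$,
and this is achieved by procedures of the form \eqref{vi}, \eqref{test}.
\end{theorem}

The separation rate is thus determined by the balance equation
$nr^2\asymp W_p(N)$. Solving it for H\"older balls (Section \ref{holder})
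gives the following result.

\begin{corollary}\label{C1}
For a H\"older ball of smoothness $\sigma>0$ on $[0,1]^d$,
\[
r_n^*=\begin{cases}
n^{-1/2},&1\le p<2,\\[2pt]
n^{-1/2}\log n,&p=2,\\[2pt]
(n^{-1}\log n)^{(\sigma+d/p)/(2\sigma+d)},&2<p<\infty.
\end{cases}
\]
\end{corollary}

Each of these rates is faster by a power of $n$ than the classical rate
quoted in the Introduction. The next statement shows that the usual kinds of
design cannot give this improvement.

\begin{proposition}\label{P1}
Let $p=2$, and let $\CF$ be a H\"older ball with $\sigma\ge d/4$ or a Sobolev
ball with $\sigma>d/2$. Suppose that $t_1,\dots,t_n$ are independent, with
arbitrary and possibly degenerate laws. If $r=o(n^{-2\sigma/(4\sigma+d)})$,
then $\alpha(\psi)+\beta(\psi)\ge1-o(1)$ for all tests $\psi$.
\end{proposition}

\section{Sharp optimality}

\subsection{Extremal problem}

This subsection only motivates \eqref{un}; the proofs do not depend on it.
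Consider a signal of height $h=rx^{1/p}$ on a set of measure $1/x$, where
$1\le x\le N$. To hit this set $u$ times on average one needs $ux$ sites. To
stand out among that many sites, the signal needs about
\[
v(x)=2r^{-2}x^{-2/p}\log x
\]
replicates. Since $x$ is unknown, one should minimize $\sum_iv_i$ subject to
\[
\#\{i:v_i\ge v(x)\}\ge ux\qquad\text{for all large } x\le N.
\]
The solution is $v_i\approx v(i/u)$. Its cost is about
$u\int_1^Nv(x)\,dx=uW_p(N)/r^2$, which equals $n$ when $u=u_n$. The number of
hits is nearly Poisson, so the signal is missed with probability about
$e^{-u_n}$. The solution of the dual problem provides the least favorable
mixture over $x$, which is \eqref{nu} below.

\subsection{Sharp asymptotics}

\begin{theorem}\label{T2}
Let $2\le p<\infty$ and $\alpha\in(0,1)$, and let $u_n$ be given by \eqref{un}.

(1) [Lower bounds] Assume (A2). Then
\[
\beta_n(\alpha)\ge(1-\alpha)e^{-u_n}+o(1),\qquad \gamma_n\ge e^{-u_n}+o(1).
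\]

(2) [Upper bounds] Assume (A1). Then
\[
\beta_n(\alpha)\le(1-\alpha)e^{-u_n}+o(1),\qquad \gamma_n\le e^{-u_n}+o(1).
\]
\end{theorem}

Suppose that (A1) and (A2) hold with sequences $N$ for which the values of
$W_p(N)$ are asymptotically equivalent. For $p=2$ it is enough that the
values of $\log N$ are equivalent. Then
\begin{equation}\label{sharp}
\beta_n(\alpha)=(1-\alpha)e^{-u_n}+o(1),\qquad \gamma_n=e^{-u_n}+o(1).
\end{equation}

\begin{remark}
For $u_n\asymp1$ the upper bounds are attained by \eqref{vi}, \eqref{test},
with $u/u_n\uparrow1$, $\delta\to0$ and $J\to\infty$ at suitable slow rates.
This test has vanishing type I error probability. The factor $1-\alpha$ comes
from an additional randomized rejection. For $p=2$ and large $i$ the
allocation is
\[
v_i\approx\frac{2n}{\log^2N}\,\frac{\log i}{i}.
\]
\end{remark}

\section{Examples: rate and sharp asymptotics in various classes}
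\label{examples}

In this section $\lambda$ is the uniform law on the cube. We use one system
of bumps throughout. Given $\e>0$, fix $\phi\in C^\infty$ with compact support
in $(0,1)^d$, $0\le\phi\le1$ and $\int\phi^p\ge1-\e$. Divide $[0,1]^d$ into
$M=m^d$ equal cubes, and let $\phi_j$ be the rescaled copy of $\phi$ on the
$j$th cube. For every $\sigma>0$,
\begin{equation}\label{bump}
\|f_\theta\|_{C^\sigma}\le Cm^\sigma\max_j|\theta_j|,\qquad
\|f_\theta\|_{W_2^\sigma}^2\le Cm^{2\sigma}M^{-1}\sum_j\theta_j^2,
\end{equation}
where $C$ depends on $\phi$, $\sigma$ and $d$. The second bound is immediate
for integer $\sigma\ge0$. For other $\sigma$ it follows by H\"older's
inequality for the Fourier coefficients.

The error probabilities are monotone in $r$. In evaluating $u_n$ for
\eqref{sharp} we may therefore assume that $u_n\asymp1$. For $p=2$ this gives
$\log(1/r)\sim\frac12\log n$ in all the examples.

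\subsection{H\"older balls}\label{holder}

Let $\CF=\{f:\|f\|_{C^\sigma}\le L\}$, where the norm includes
$\|f\|_\infty$. By the Gagliardo--Nirenberg inequality,
\[
H(r)\le H_0:=Cr^{\sigma p/(\sigma p+d)}.
\]
So (A1) holds with $H=H_0$ and $N=N_0\asymp H_0^{-d/\sigma}$.

For (A2) take $H=\omega H_0$, where $\omega\to0$ arbitrarily slowly, and
$m=\lfloor cH^{-1/\sigma}\rfloor$ with $c$ small. Then $f_\theta\in\CF$ by
\eqref{bump}. Moreover, $N=\omega^pN_0$ and
$M/N\asymp\omega^{-p-d/\sigma}\to\infty$.

For $p>2$ we have
\[
nr^2/W_p(N_0)\asymp nH_0^{2+d/\sigma}/\log(1/H_0).
\]
If this tends to zero, so does $nr^2/W_p(\omega^pN_0)$, provided that
$\omega\to0$ slowly enough. Together with \eqref{W} and Theorem \ref{T1}, this
proves Corollary \ref{C1}.

For $p=2$ both choices of $H$ give $\log N\sim\frac{2d}{2\sigma+d}\log(1/r)$.
Hence \eqref{sharp} holds with
\[
u_n\sim\Big(1+\frac{2\sigma}d\Big)^2\frac{nr^2}{\log^2n}.
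\]
The radius $L$ does not appear in this formula.

\subsection{Sobolev norms}

The next three classes are ellipsoids of the types treated in \cite{ISa} under
the uniform random design. Let $p=2$ and
\[
\CF=\Big\{f=\sum_l\hat f_le^{2\pi i\langle l,t\rangle}\text{ real}:\
\sum_lc_l^2|\hat f_l|^2\le1\Big\}.
\]
Apply the Cauchy--Schwarz inequality with the weights $r^{-2}+c_l^2$. For
$0<q\le2$ this gives
\begin{equation}\label{Hell}
H(r)^2\le2\sum_l(r^{-2}+c_l^2)^{-1}\le2r^{2-q}\sum_lc_l^{-q}.
\end{equation}

Let $c_l^2=(1+|2\pi l|^2)^\sigma$ with $\sigma>d/2$. The last sum converges
for every $q>d/\sigma$. So (A1) holds with $N=r^{-d/\sigma+o(1)}$. By
\eqref{bump}, (A2) holds with $m=\lfloor cr^{-1/\sigma}\rfloor$ and
$N=r^{-d/\sigma}/\log(1/r)$. We obtain \eqref{sharp} with
\[
u_n\sim\Big(\frac{2\sigma}d\Big)^2\frac{nr^2}{\log^2n}.
\]

\subsection{Tensor product Sobolev and Sloan--Wo\'zniakowski norms}

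Let $c_l=\prod_{j:l_j\ne0}j^s|2\pi l_j|^\sigma$ with $\sigma>1/2$. Assume
either that $d<\infty$ and $s=0$, or that $d=\infty$ and $s\ge\sigma$. In the
latter case $l$ runs over the finitely supported integer sequences. For
$q>1/\sigma$,
\[
\sum_lc_l^{-q}=\prod_j\Big(1+j^{-sq}\sum_{k\ne0}|2\pi k|^{-\sigma q}\Big)<\infty.
\]
By \eqref{Hell}, (A1) holds with $N=r^{-1/\sigma+o(1)}$. Bumps depending only
on the first coordinate give (A2) with $N=r^{-1/\sigma}/\log(1/r)$. Thus
\eqref{sharp} holds with
\[
u_n\sim4\sigma^2\,\frac{nr^2}{\log^2n},
\]
whatever the dimension.

\subsection{Analytic functions}

Let $d<\infty$ and $c_l^2=\prod_{k=1}^d\cosh(2\pi\kappa l_k)$, $\kappa>0$. The
first bound in \eqref{Hell} gives (A1) with $N\asymp\log^d(1/r)$.

To check (A2), put $D=\lfloor c\log(1/r)\rfloor$, with $c$ so small that
$c_l\le1/(2r)$ whenever $\max_k|l_k|\le D$. Fix $\eta\in(0,1)$, and take
$m=\lfloor D^{1-\eta}\rfloor$ and $N=M/\log M$. Under \eqref{theta} we have
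$\|f_\theta\|_2^2\le2r^2$. So the Fourier sum of $f_\theta$ over
$\max_k|l_k|\le D$ belongs to $\CF$. By \eqref{bump} with a large integer $k$
in place of $\sigma$, the remainder has supremum norm
\[
O(rm^kD^{d/2-k})=O(r/D).
\]
This is $o(\min(r,n^{-1/2}))$, since $nr^2=O(\log^2D)$. Letting $\eta\to0$, we
obtain \eqref{sharp} with
\[
u_n\sim\frac{nr^2}{d^2(\log\log n)^2},\qquad r_n^*=\frac{\log\log n}{\sqrt n}.
\]
Under the uniform random design the rate is $(\log n)^{d/4}/\sqrt n$
(see \cite{ISa}).

\subsection{Bounded functions}\label{bounded}

Let $\CF$ consist of all measurable $f$ with $|f|\le1$. Both assumptions hold
with $H=1$ and $N=r^{-p}$. So \eqref{sharp} holds with
\[
u_n\sim\frac{nr^2}{\log^2n}\quad(p=2),\qquad
u_n\sim\frac{p-2}{2p}\,\frac{nr^p}{\log n}\quad(p>2).
\]

\section{Some general remarks}

In the first three subsections $p=2$.

\subsection{Lack of fit of a linear model}

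Each class of Section \ref{examples} is a ball in a normed space of bounded
functions. Let $\CL$ be a fixed finite-dimensional subspace of that space, and
let $\Pi$ be the orthogonal projection onto $\CL$ in $L_2(\lambda)$.

\begin{corollary}\label{C2}
For testing $f\in\CL$ against $f\in\CL+\CF$, $\|f-\Pi f\|_2\ge r$, the sharp
asymptotics of Section \ref{examples} remain valid.
\end{corollary}

\begin{proof}
We may assume that $u_n\asymp1$, so that $n^{-1/2}=o(r)$.

For the lower bound, use the prior of Appendix 1. Its coefficients are
centered and uncorrelated, with $E\theta_j^2\le2r^2$. The $\phi_j$ are
orthogonal and $\|\phi_j\|_2^2\le1/M$. By Bessel's inequality,
\[
E\|\Pi f_\theta\|_2^2\le2r^2\dim(\CL)/M=o(r^2).
\]
So the prior still concentrates on the alternative.

For the upper bound, note that $f-\Pi f\in C\CF$ for a constant $C\ge1$. By
the argument of Remark \ref{star}, this function satisfies (A1) with $CH(r)$
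in place of $H(r)$. Spend $\lfloor\e n\rfloor$ observations on independent
uniform points, and let $\hat g\in\CL$ be the least squares fit to them. The
empirical Gram matrix of an orthonormal basis of $\CL$ tends to the identity.
Also, $f-\Pi f$ is uniformly bounded and orthogonal to $\CL$. Hence
\[
\|\hat g-\Pi f\|_\infty=O_P(n^{-1/2})=o_P(r),
\]
uniformly under both hypotheses.

Now apply \eqref{test} to $\bar x_i-\hat g(\tau_i)$. For fixed $u,\delta,J$ we
have $v_i=O(r^{-2}\log(i+J))$ uniformly in $i$. So replacing $\Pi f$ by
$\hat g$ amounts to multiplying the thresholds by $1+o_P(1)$, uniformly in
$i$. This changes the bounds of Lemma \ref{LU} by $o(1)$. Finally, let
$\e\to0$.
\end{proof}

\subsection{Adaptivity}

The procedure for bounded functions uses no smoothness information. It attains
the rate $\log n/\sqrt n$ simultaneously over all H\"older balls of a given
radius. Not knowing $\sigma$ thus costs at most a constant factor for each
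$\sigma$. In the white noise model it costs a power of $\log\log n$ \cite{S}.

\subsection{Arbitrary alternatives}

Let $\mathcal A$ be any set of measurable functions bounded by $1$. Consider
Chernoff's maximin information \cite{Ch},
\[
\mathcal I=\sup_\lambda\inf_{f\in\mathcal A}\int f^2\,d\lambda,
\]
where the supremum is over probability measures. For any procedure, even a
sequential one, the Kullback--Leibler divergence of $P_0$ from $P_f$ is
$\frac n2\int f^2d\bar\lambda$. Here $\bar\lambda$ is the average law of the
design points under $H_0$. So a total error probability $\gamma<1$ requires
$n\ge c_\gamma/\mathcal I$.

Conversely, Theorem \ref{T2} (2) with $H=1$ shows that
\[
n=(1+o(1))\,\log(1/\gamma)\,\mathcal I^{-1}\log^2(1/\mathcal I),
\qquad \mathcal I\to0,
\]
observations planned in advance suffice, however large $\mathcal A$ is. For
the alternative of Section \ref{bounded} we have $\mathcal I=r^2$. Hence this
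bound cannot be improved in general, even in its constant.

\subsection{What is not covered}

We obtain only rates, and no sharp constants, for $p<2$ and for H\"older balls
with $p>2$. Theorem \ref{T2} (1) does not apply to designs that depend on
earlier responses. For $p\le2$, the constant alternative $f=r$ shows that such
designs cannot beat the rate $n^{-1/2}$. They can therefore gain at most a
factor $\log n$ over Corollary \ref{C1}.

\section{Appendix 1: proof of lower bounds}

\subsection{Lower bounds for Theorem \ref{T2}}

The bounds are trivial if $u_n\to\infty$. Passing to subsequences, we assume
that $u_n=O(1)$. Fix $\e\in(0,1/4)$ and take $\phi_1,\dots,\phi_M$ from (A2).
All the estimates below are uniform over procedures.

\subsubsection{Priors}

Put
\[
\rho^p=(1+3\e)r^p,\qquad s_0=\e\log N,\qquad s_1=\log\frac N{1+3\e}.
\]
For $s\in[s_0,s_1]$ define
\[
\pi_s=e^{-s},\qquad h_s=\rho e^{s/p},\qquad v(s)=2s/h_s^2.
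\]
Then $h_s\le H$ and $\pi_sh_s^p=\rho^p$. For large $n$ the function $v$ is
decreasing on $[s_0,s_1]$. Define a probability measure $\nu$ on this interval
by
\begin{equation}\label{nu}
\pi_s\,\nu(ds)=c_n\big(-v'(s)\,ds+v(s_1)\,\delta_{s_1}(ds)\big),
\end{equation}
where $\delta_{s_1}$ is the unit mass at $s_1$ and $c_n$ is the normalizing
constant. Integration by parts gives
\[
\frac1{c_n}=e^{s_0}v(s_0)+\int_{s_0}^{s_1}e^sv(s)\,ds
\ge\frac{W_p(e^{s_1})-W_p(e^{s_0})}{\rho^2}.
\]
By \eqref{W}, there is a constant $C$, depending only on $p$, such that for
large $n$
\begin{equation}\label{cn}
nc_n\le(1+C\e)u_n.
\end{equation}
We shall use two further consequences of \eqref{nu}:
\begin{align}
&\int\pi_s\ind\{v(s)<w\}\,\nu(ds)\le c_nw\qquad\text{for all }w\ge0,
\label{dual}\\
&\int\pi_sh_s^2\,\nu(ds)
=c_n\Big(\int_{s_0}^{s_1}2s\,\frac{-v'(s)}{v(s)}\,ds+2s_1\Big)
=O(c_n\log^2N).\label{energy}
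\end{align}
The last step uses $0<-v'/v\le2/p$.

The prior is defined as follows. Draw $s$ from $\nu$. Given $s$, let
$\theta_1,\dots,\theta_M$ be independent, equal to $0$ with probability
$1-\pi_s$ and to each of $\pm h_s$ with probability $\pi_s/2$.

Since $M\pi_s\ge M/N\to\infty$, Chebyshev's inequality gives
\[
M^{-1}\sum_j|\theta_j|^p=\rho^p(1+o_P(1)),
\]
uniformly in $s$. Also, $(1-\e)(1+3\e)>1+\e$. So, with probability tending to
one, \eqref{theta} holds and $\|f_\theta\|_p^p\ge(1+\e)r^p$. For such $\theta$,
(A2) provides $f\in\CF(r)$ with $\sup|f-f_\theta|=o(n^{-1/2})$. By Pinsker's
inequality, $P_f$ and $P_{f_\theta}$ are within $o(1)$ in total variation.
Consequently, every test satisfies
\begin{equation}\label{bayes}
\beta(\psi)\ge E_0\big[(1-\psi)L_n\big]-o(1),
\end{equation}
where $L_n$ is the average of $dP_{f_\theta}/dP_0$ over the prior.

\subsubsection{Bayesian likelihood ratio}

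Let
\[
S_j=\sum_{i=1}^n\phi_j(t_i)x_i,\qquad V_j=\sum_{i=1}^n\phi_j^2(t_i).
\]
The supports are disjoint, so $\sum_jV_j\le n$. Under $P_0$, given the design
points, the $S_j$ are independent $N(0,V_j)$ variables. Moreover,
\[
L_n=\int\prod_{j=1}^M\big(1+\pi_s(\Lambda_{j,s}-1)\big)\,\nu(ds),\qquad
\Lambda_{j,s}=\cosh(h_sS_j)\,e^{-h_s^2V_j/2}.
\]
We truncate at the level $A_s=e^{(1-\e)s}$ and put
\[
y_{j,s}=\pi_s\big(\min(\Lambda_{j,s},A_s)-1\big),\qquad
|y_{j,s}|\le\pi_sA_s\le N^{-\e^2}.
\]
Two applications of Jensen's inequality give, for every $q>0$,
\begin{equation}\label{jensen}
L_n^{-q}\le\prod_j\exp\Big(-q\int\log(1+y_{j,s})\,\nu(ds)\Big)
\le\prod_j\int(1+y_{j,s})^{-q}\,\nu(ds).
\end{equation}
Let $E^T$ denote the expectation under $P_0$ given the design points.

\begin{lemma}\label{LL}
Uniformly in $j$ and in the design points,
\[
-\int E^Ty_{j,s}\,\nu(ds)\le\big((1-\e)^{-2}+o(1)\big)c_nV_j,\qquad
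\int E^Ty_{j,s}^2\,\nu(ds)=o(1)\,c_nV_j.
\]
\end{lemma}

\begin{proof}
We may assume that $V_j>0$. Fix $s$ and write $x=h_s\sqrt{V_j}$, $A=A_s$ and
$a=\log A=(1-\e)s$. Then $\Lambda_{j,s}$ has the law of
\[
\Lambda=\cosh(xZ)e^{-x^2/2},\qquad Z\sim N(0,1).
\]

Since $E\Lambda=1$, we have $-E^Ty_{j,s}=\pi_sE(\Lambda-A)_+$. Use
$\Lambda\le e^{x|Z|-x^2/2}$, symmetry and a change of measure to obtain
\[
E(\Lambda-A)_+\le E\big[\Lambda\ind\{\Lambda>A\}\big]
\le P\big(|Z+x|>a/x+x/2\big).
\]
Suppose that $x^2\le2(1-\e)a$. Then $a/x-x/2\ge\e a/x$, so the last
probability is at most $2\exp(-\e^2a^2/(2x^2))$. The function
$z\mapsto z^{-1}\exp(-\e^2a^2/(2z))$ increases on $(0,\e^2a^2/2]$, and for
large $n$ this interval contains $(0,2a]$. Therefore
\[
2\exp\big(-\e^2a^2/(2x^2)\big)\le x^2a^{-1}e^{-\e^2a/4}\le x^2N^{-\e^3/8}.
\]
The opposite case, $x^2>2(1-\e)a$, is the same as $v(s)<V_j/(1-\e)^2$. Thus,
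in all cases,
\[
-E^Ty_{j,s}\le\pi_s\ind\{v(s)<V_j/(1-\e)^2\}+N^{-\e^3/8}\pi_sh_s^2V_j.
\]
The first assertion now follows from \eqref{dual} and \eqref{energy}.

For the second, note that $z-1-\log z\ge(z-1)^2/(2\max(z,1))$ for $z>0$. The
left side increases on $[1,\infty)$. Hence
\[
(\min(\Lambda,A)-1)^2\le2A(\Lambda-1-\log\Lambda).
\]
Since $E\Lambda=1$ and $-\log\Lambda\le x^2/2$,
\[
E^Ty_{j,s}^2\le\pi_s^2Ax^2\le N^{-\e^2}\pi_sh_s^2V_j.
\]
It remains to apply \eqref{energy}.
\end{proof}

Fix $q>0$. For $|y|\le1/2$ we have $(1+y)^{-q}\le1-qy+C_qy^2$. Given the
design points, the factors on the right side of \eqref{jensen} are
independent. By Lemma \ref{LL} and $\sum_jV_j\le n$,
\[
E_0L_n^{-q}\le\exp\big(qw_n+o(1)\big),\qquad w_n=(1-\e)^{-2}nc_n=O(1).
\]
Markov's inequality gives
\[
P_0(L_n<e^{-w_n-\e})\le e^{-q\e+o(1)}.
\]
As $q$ is arbitrary, this probability tends to zero. By \eqref{bayes},
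\[
\beta(\psi)\ge e^{-w_n-\e}\,(1-\alpha(\psi))-o(1).
\]
Use \eqref{cn} and let $\e\to0$. We obtain
$\beta(\psi)\ge(1-\alpha(\psi))e^{-u_n}-o(1)$, uniformly over procedures. Since
$\alpha+(1-\alpha)e^{-u_n}\ge e^{-u_n}$ for $\alpha\in[0,1]$, both assertions
of Theorem \ref{T2} (1) follow. \qed

\subsection{Lower bounds for Theorem \ref{T1}}

For $p\ge2$ the statement follows from Theorem \ref{T2} (1). For $p<2$ the
condition $u_n\to0$ means that $nr^2\to0$. For every design, the
Kullback--Leibler divergence between $P_0$ and $P_f$ with $f\equiv r$ is
$nr^2/2$. Pinsker's inequality gives $\gamma_n\to1$. \qed

\subsection{Proof of Proposition \ref{P1}}

Take the bumps of Section \ref{examples} with $\int\phi^2\ge1/2$ and
$m=\lfloor cr^{-1/\sigma}\rfloor$. Let $n_j$ be the number of design points in
the $j$th cube. The nonrandom set $G=\{j:En_j\le2n/M\}$ has at least $M/2$
elements. Consider the prior
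\[
f=2r\sum_{j\in G}\pm\phi_j
\]
with independent symmetric signs. Then $\|f\|_2\ge r$. By \eqref{bump},
$f\in\CF$ if $c$ is small. The likelihood ratio $L_n$ of the mixture satisfies
$E^TL_n=1$ and
\[
E^TL_n^2=\prod_{j\in G}\cosh(4r^2V_j)\le\exp\Big(8r^4\sum_{j\in G}n_j^2\Big).
\]
The design points are independent, so $En_j^2\le En_j+(En_j)^2$. Therefore
\[
r^4E\sum_{j\in G}n_j^2\le nr^4+2n^2r^4/M
=O\big(nr^4+n^2r^{4+d/\sigma}\big)\to0,
\]
where we used $2\sigma/(4\sigma+d)\ge1/4$. Hence $E^T|L_n-1|\to0$ in
probability. This variable is bounded by $2$, so $E_0|L_n-1|\to0$. The
proposition follows. \qed

\section{Appendix 2: proof of upper bounds}

\subsection{Error probabilities}

\begin{lemma}\label{LU}
Under (A1), the procedure \eqref{vi}, \eqref{test} satisfies
\[
\alpha(\psi)\le\delta^{-1}J^{-2\delta},\qquad
\beta(\psi)\le e^{-u+1/J}+J^{-\delta^2}.
\]
\end{lemma}

\begin{proof}
Given the sites, $\sqrt{v_i}\,\bar x_i$ is normal with mean
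$\sqrt{v_i}f(\tau_i)$ and variance $1$. Hence
\[
\alpha(\psi)\le2\sum_{i\ge1}(i+J)^{-(1+\delta)^2}
\le2\int_J^\infty x^{-1-2\delta}dx=\delta^{-1}J^{-2\delta}.
\]

Let $f\in\CF(r)$, and put $g=u\min(|f|,H)^p/r^p$. Then $0\le g\le uN\le I-J$,
and $\int g\,d\lambda\ge u$ by (A1). Call the index $i$ a \emph{hit} if
$g(\tau_i)\ge a_i$. At every point of $\Delta$,
\[
\sum_{i=1}^I\ind\{g\ge a_i\}=J\,\ind\{g\ge1/J\}+\lfloor g\rfloor\ge g-1/J.
\]
The sites are independent, so the probability that there is no hit equals
\[
\prod_{i=1}^I\big(1-\lambda\{g\ge a_i\}\big)
\le\exp\Big(-\sum_{i=1}^I\lambda\{g\ge a_i\}\Big)\le e^{-u+1/J}.
\]

If $i$ is a hit, then $|f(\tau_i)|\ge r(a_i/u)^{1/p}$. By \eqref{vi},
\[
\sqrt{v_i}\,|f(\tau_i)|\ge(1+2\delta)\sqrt{2\log(i+J)}.
\]
Condition on the sites and consider the first hit. Its statistic fails to
exceed the threshold in \eqref{test} with probability at most
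$\exp(-\delta^2\log(i+J))\le J^{-\delta^2}$.
\end{proof}

\subsection{Number of observations}

Fix $u,\delta,J$. By \eqref{vi},
\begin{equation}\label{cost}
\sum_{i=1}^Iv_i\le I+\frac{2(1+2\delta)^2u^{2/p}}{r^2}
\Big(O(1)+\sum_{k=1}^{\lceil uN\rceil}k^{-2/p}\log(k+2J)\Big).
\end{equation}
Since $H$ is bounded, $Nr^2=H^2N^{1-2/p}=o(W_p(N))$ by \eqref{W}. Thus
$I=o(W_p(N)/r^2)$ for every $p$.

If $p<2$, the series in \eqref{cost} converges, and
\begin{equation}\label{cost1}
\sum_iv_i=O(r^{-2})=O(n/u_n).
\end{equation}
If $p\ge2$, the sum over $k$ tends to infinity and is equivalent to
$\frac12W_p(uN)\sim\frac12u^{1-2/p}W_p(N)$. Therefore
\begin{equation}\label{cost2}
\sum_iv_i\le(1+o(1))(1+2\delta)^2\,\frac{uW_p(N)}{r^2}
=(1+o(1))(1+2\delta)^2\,\frac u{u_n}\,n.
\end{equation}

\subsection{Upper bounds for Theorems \ref{T1} and \ref{T2}}

Suppose first that $u_n\to\infty$. By \eqref{cost1} and \eqref{cost2}, the
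procedure with any fixed $u,\delta,J$ uses at most $n$ observations for large
$n$. Lemma \ref{LU} with $\delta=1$ and large $u,J$ gives $\gamma_n\to0$ and
$\beta_n(\alpha)\to0$. This proves Theorem \ref{T1} (2).

For Theorem \ref{T2} (2), pass to a subsequence along which
$u_n\to u_*\in[0,\infty]$. The case $u_*=0$ is trivial, and the case
$u_*=\infty$ has just been treated. Otherwise fix $\e\in(0,1)$ and put
$u=(1-\e)u_*$. Choose $\delta$ such that $(1+2\delta)^2(1-\e)<1$. Then choose
$J$ so large that
\[
\max\big(\delta^{-1}J^{-2\delta},\,J^{-\delta^2},\,J^{-1}\big)\le\e.
\]
By \eqref{cost2}, the procedure uses at most $n$ observations for large $n$.
By Lemma \ref{LU},
\[
\alpha(\psi)\le\e,\qquad \beta(\psi)\le e^{-(1-\e)u_*+\e}+\e.
\]
For $\e<\alpha$, the randomized test $\psi+(\alpha-\e)(1-\psi)$ has level at
most $\alpha$. Its type II error probability is $(1-\alpha+\e)\beta(\psi)$.
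Letting $\e\to0$ gives both assertions of Theorem \ref{T2} (2). \qed

\end{document}
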